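\documentclass{article}
\title{Muttalib--Borodin processes and their hard edge\\ from one bidiagonal matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb, bbm, mathtools}
\usepackage{hyperref}
\usepackage[margin=0.9in]{geometry}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\x{\mathbf{x}}
\def\Id{\mathbbm{1}}
\def\ii{\mathrm{i}}
\def\tQ{\tilde{Q}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\maketitle

\begin{abstract}
Betea and Occelli showed that a weighted measure on plane partitions gives rise to determinantal Muttalib--Borodin processes, and that the kernel of the continuous process converges at the hard edge to an extended Fox $H$-kernel. We give a short, self-contained proof. Read by height, the plane partition is a system of walkers on a finite interval, driven by a single bidiagonal matrix. This matrix is multiplication by $z$ in Newton's basis, so the correlation kernel comes from Lagrange's interpolation formula. The hard-edge limit then reduces to Euler's product for the gamma function. The associated last passage percolation limits follow.
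\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
A Muttalib--Borodin ensemble \cite{mut95, bor99} is a system of points whose interaction is a product of two Vandermonde determinants, taken in two different powers of the variables. Betea and Occelli \cite{bo20} built processes of such ensembles from random plane partitions on an $M\times N$ base. Their main result is that the continuous process is determinantal and that its space-time kernel has an explicit hard-edge limit as $M,N\to\infty$ \cite[Thms.~2.9 and 2.13]{bo20}. This note gives a simpler proof, starting from the definition of the measure.

\paragraph{Related work.}
The proof in \cite{bo20} begins by quoting the kernel of the Schur process, which Okounkov and Reshetikhin \cite{or03} derived in the fermionic Fock space. The more elementary derivations of Johansson \cite{joh06} and Borodin--Rains \cite{br05} write the weight as a product of Toeplitz minors, apply the Eynard--Mehta theorem \cite{em98}, and invert the resulting matrix. Aggarwal \cite{agg15} uses Macdonald difference operators. All of them pass from one diagonal of the plane partition to the next, so the state space is infinite and the transfer operator changes with the diagonal.

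For the hard edge, \cite{bo20} applies Stirling's formula under integrals over unbounded contours, which calls for a majorant uniform in $M$ and $N$. Contour arguments of this kind appear in \cite{joh08, fw17}; see \cite{cz26} for recent one-time results. A second argument \cite[Prop.~A.7]{bo20} sums residues, as Borodin did for a single slice, and refers to his separate tail estimate \cite[Sec.~6]{bor99}.

Several of our ingredients are known. Encoding a plane partition by non-colliding walkers is classical, and the jumps of such walkers are studied as determinantal processes in \cite{gr19, gor20}. Step~3 below adapts the generating function proof of the Eynard--Mehta theorem \cite{tw98, joh06}. The link between bidiagonal matrices and divided differences goes back to Opitz \cite{opi64}, and related matrices drive the particle systems of \cite{ass23}. Taking the hard-edge limit in the residue series is Borodin's idea.

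\paragraph{Main contributions.}
There are two simplifications.
\begin{itemize}
\item We use height as the direction of transfer. There is then one transfer matrix, bidiagonal and of size $M+N$. Its minors are single products, and the inversion problem is polynomial interpolation. No Schur functions, determinantal formulas for interlacing or infinite matrices are needed.
\item After rescaling, each residue of the kernel is exactly a partial Euler product for $1/\Gamma$ times an elementary factor. The identity \eqref{eq:euler} gives both the limit and a uniform majorant. It replaces the Stirling and tail estimates, and it also gives the convergence of gap probabilities.
\end{itemize}
No result of \cite{bo20} is used.

\paragraph{Outline.}
Section~\ref{sec:results} states the results. Sections~\ref{sec:disc} and~\ref{sec:cont} contain the whole proof of the main theorem. Section~\ref{sec:further} deduces the one-slice laws and the last passage limits of \cite{bo20}; the main theorem does not depend on it. Section~\ref{sec:conclusion} concludes.

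\paragraph{Notations.}
We write $s^{\pm}=\max(\pm s,0)$ and $(x;q)_n=\prod_{0\le k<n}(1-xq^k)$. Contours are positively oriented.

\section{Main results}\label{sec:results}

\subsection{Plane partitions and the discrete process}

Fix integers $M,N\ge1$ and reals $\alpha\ge0$, $\eta,\theta>0$ and $q=e^{-\epsilon}\in(0,1)$. Put $Q=q^\eta$, $\tQ=q^\theta$ and
\begin{equation}
a_i=\tfrac\alpha2+\eta\left(i-\tfrac12\right),\qquad
b_j=\tfrac\alpha2+\theta\left(j-\tfrac12\right),\qquad
c_t=\begin{cases}\eta& t<0,\\ a_1+b_1& t=0,\\ \theta& t>0.\end{cases}
\end{equation}
Let $\Lambda=(\Lambda_{ij})$ be a random $M\times N$ array of non-negative integers, weakly decreasing in $i$ and in $j$, with
\begin{equation}\label{eq:measure}
\P(\Lambda)\propto\prod_{i,j}q^{c_{j-i}\Lambda_{ij}}.
\end{equation}
This is the measure of \cite{bo20}, whose parameter $a$ is $q^\alpha$. The cell $(i,j)$ gives a particle at time $t=j-i$ and position $\Lambda_{ij}+M-\min(i,j)$. For $-M<t<N$, the slice $l^{(t)}$ at time $t$ consists of $L_t=\min(M-t^-,N-t^+)$ distinct particles. They lie at integer positions $k\ge M-L_t$, and we call such pairs $(t,k)$ \emph{admissible}.

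\begin{thm}[{\cite[Thm.~2.4]{bo20}}]\label{thm:disc}
Distinct admissible pairs $(t_1,k_1),\dots,(t_p,k_p)$ are all occupied with probability $\det[K_d(t_m,k_m;t_{m'},k_{m'})]_{m,m'=1}^p$, where
\begin{equation}\label{eq:Kd}
K_d(s,k;t,\ell)=\oint\limits_{|z|=1+\delta}\!\!\frac{dz}{2\pi\ii}\oint\limits_{|w|=1-\delta}\!\!\frac{dw}{2\pi\ii}\,
\frac{F_d(s,z)}{F_d(t,w)}\frac{w^{\ell-M}}{z^{k-M+1}}\frac1{z-w}
-\Id_{[s>t]}\oint\limits_{|z|=1+\delta}\!\!\frac{dz}{2\pi\ii}\,\frac{F_d(s,z)}{F_d(t,z)}z^{\ell-k-1}.
\end{equation}
Here $q^{b_1}<1-\delta<1+\delta<q^{-a_1}$ and
\begin{equation}
F_d(s,z)=\frac{\prod_{j=s^++1}^{N}(1-q^{b_j}/z)}{\prod_{i=s^-+1}^{M}(1-q^{a_i}z)}.
\end{equation}
\end{thm}

Both sides are continuous in $(q^\alpha,Q,\tQ)$, so the degenerate values allowed in \cite{bo20}, such as $\eta=0$, follow by a limit.

\subsection{The continuous process and the hard edge limit}

Let ${\bf X}=(x_{ij})$ be a random $M\times N$ array in $(0,1)$, increasing in $i$ and in $j$, with density proportional to $\prod x_{ij}^{c_{j-i}-1}$. Its slice $\x^{(t)}=(x^{(t)}_1<\dots<x^{(t)}_{L_t})$ consists of the entries with $j-i=t$. Define
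\begin{equation}
F_c(s,\zeta)=\frac{\prod_{j=s^++1}^{N}(b_j+\zeta)}{\prod_{i=s^-+1}^{M}(a_i-\zeta)},\qquad
F_{he}(s,\zeta)=\frac{\eta^{s^-}}{\theta^{s^+}}\,
\frac{\Gamma\big(\frac{a_1-\zeta}{\eta}+s^-\big)}{\Gamma\big(\frac{b_1+\zeta}{\theta}+s^+\big)}.
\end{equation}
The two functions depend on $s$ in the same way. For $*\in\{c,he\}$,
\begin{equation}\label{eq:rho}
F_*(s,\zeta)=\rho_s(\zeta)F_*(0,\zeta),\qquad
\rho_s(\zeta)=\frac{\prod_{i=1}^{s^-}(a_i-\zeta)}{\prod_{j=1}^{s^+}(b_j+\zeta)}.
\end{equation}
The kernels are $K_*=D_*-V$, where
\begin{align}
D_*(s,x;t,y)&=\frac1{\sqrt{xy}}\oint_{\Sigma_a}\frac{d\zeta}{2\pi\ii}\oint_{\Sigma_b}\frac{d\omega}{2\pi\ii}\,
\frac{F_*(s,\zeta)}{F_*(t,\omega)}\frac{x^\zeta}{y^\omega}\frac1{\omega-\zeta},\label{eq:D}\\
V(s,x;t,y)&=\frac1{\sqrt{xy}}\left(\Id_{[x>y]}\oint_{\Sigma_b}-\Id_{[x\le y]}\oint_{\Sigma_a}\right)\frac{d\zeta}{2\pi\ii}\,
\frac{\rho_s(\zeta)}{\rho_t(\zeta)}\left(\frac xy\right)^\zeta.\label{eq:V}
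\end{align}
The contour $\Sigma_a$ lies in the right half-plane and surrounds the poles among the $a_i$. The contour $\Sigma_b$ lies in the left half-plane and surrounds the poles among the $-b_j$. They are closed in $D_c$ and $V$. In $D_{he}$ they are Hankel loops, that is, boundaries of horizontal half-strips. Note that $V=0$ unless $s>t$.

\begin{thm}[{\cite[Thms.~2.7 and 2.9]{bo20}}]\label{thm:cont}
As $\epsilon\to0$, the array $(q^{\Lambda_{ij}})$ converges in law to ${\bf X}$. The point process $(\x^{(t)})_{-M<t<N}$ is determinantal, with kernel $K_c$ with respect to Lebesgue measure on each slice.
\end{thm}

\begin{thm}[{\cite[Thms.~2.13 and 2.19]{bo20}}]\label{thm:he}
Fix $s,t\in\mathbb{Z}$, put $R=M^{1/\eta}N^{1/\theta}$, and let $M,N\to\infty$ in any manner. Then
\begin{equation}\label{eq:helimit}
\frac1R\,K_c\left(s,\frac xR;t,\frac yR\right)\to K_{he}(s,x;t,y)
\end{equation}
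uniformly for $x,y$ in compact subsets of $(0,\infty)$. Moreover, for every $r>0$,
\begin{equation}\label{eq:gap}
\P\big(R\,x^{(t)}_1>r\big)\to\det\big(1-K_{he}(t,\cdot;t,\cdot)\big)_{L^2(0,r)}.
\end{equation}
\end{thm}

\begin{rem}
The kernels are first displayed in \cite{bo20} with vertical lines, as a shorthand for the contours above; see \cite[Rems.~2.10 and 2.15, Prop.~A.4]{bo20}. The shorthand cannot be taken literally in $D_{he}$ when $\eta\ne\theta$, because the integrand then grows exponentially along one of the lines. Also, the event in \eqref{eq:gap} is misprinted in \cite[Thms.~2.19 and 2.25]{bo20} as $x_1/R<r$, whose probability tends to $1$.
\end{rem}

The next statement explains the name of the processes. Its discrete weight includes the correction made in \cite{hmo25}.

\begin{prop}[{\cite[Thms.~2.1 and 2.7]{bo20}}]\label{prop:slice}
Put $M'=M-t^-$, $N'=N-t^+$, $L=L_t$ and $c=a_{t^-+1}+b_{t^++1}$. The law of $l^{(t)}$ and the density of $\x^{(t)}$ are proportional to
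\begin{gather*}
\prod_{i<j}(Q^{l_j}-Q^{l_i})(\tQ^{l_j}-\tQ^{l_i})\prod_i q^{cl_i}\,(Q^{l_i-M+L+1};Q)_{M'-L}\,(\tQ^{l_i-M+L+1};\tQ)_{N'-L},\\
\prod_{i<j}(x_j^\eta-x_i^\eta)(x_j^\theta-x_i^\theta)\prod_i x_i^{c-1}(1-x_i^\eta)^{M'-L}(1-x_i^\theta)^{N'-L}.
\end{gather*}
\end{prop}

\subsection{Last passage percolation}

The law ${\rm Geom}(p)$ gives mass $(1-p)p^k$ to $k\ge0$, and ${\rm Pow}(\beta)$ has density $\beta x^{\beta-1}$ on $(0,1)$. Write $G(r)=\det(1-K_{he}(0,\cdot;0,\cdot))_{L^2(0,r)}$.

\begin{thm}[{\cite[Thms.~2.25 and 2.21]{bo20}}]\label{thm:lpp}
In each of the following models the two choices of endpoints give the same law for $L$.
\begin{enumerate}
\item[(i)] Put independent ${\rm Pow}(a_i+b_j)$ weights on $\{1,\dots,N\}^2$. Let $L$ be the least product along a monotone lattice path from $(1,1)$ to $(N,N)$, or from $(N,1)$ to $(1,N)$. Then $\P(N^{1/\eta+1/\theta}L>r)\to G(r)$ as $N\to\infty$.
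\item[(ii)] Put independent ${\rm Geom}(q^{a_i+b_j})$ weights on $\{1,2,\dots\}^2$. Let $L$ be the greatest sum along a monotone lattice path from $(1,1)$ to $(\infty,\infty)$, or from $(\infty,1)$ to $(1,\infty)$. Then, as $\epsilon\to0$,
\[
\P\left(\epsilon L+\frac{\log(\epsilon\eta)}{\eta}+\frac{\log(\epsilon\theta)}{\theta}<u\right)\to G(e^{-u}).
\]
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{thm:disc}}\label{sec:disc}

Attach to each \emph{site} $r\in\{1-M,\dots,N\}$ a \emph{node} $z_r$, by
\[
z_{1-i}=q^{-a_i}\quad(1\le i\le M),\qquad z_j=q^{b_j}\quad(1\le j\le N).
\]
The nodes are distinct, and $z_{t+1}/z_t=q^{c_t}$. The first $M$ nodes exceed $1$ and are called \emph{large}. The other $N$ are less than $1$ and are called \emph{small}.

\paragraph{Step 1: walkers.}
Fix $n\ge N$. For $1\le i\le M$, walker $i$ goes from site $N+1-i$ to site $1-i$ in the rounds $0,\dots,n-1$. In each round, a walker at $r$ either rests, with weight $z_r$, or steps to $r-1$, with weight $1$. After each round the walkers must occupy distinct sites.

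Let $\tau_{ij}$ be the round in which walker $i$ steps from $j-i+1$ to $j-i$. Then $0\le\tau_{iN}<\dots<\tau_{i1}<n$. The walkers avoid each other exactly when $\tau_{i+1,j}\le\tau_{ij}$ for all $i,j$, that is, when walker $i+1$ leaves site $j-i$ no later than walker $i$ enters it. So
\[
\Lambda_{ij}=\tau_{ij}-(N-j)
\]
is a bijection onto the plane partitions with $\Lambda_{11}\le n-N$. Walker $i$ rests $\Lambda_{ij}-\Lambda_{i,j+1}$ times at $j-i+1$, where $\Lambda_{i,N+1}=0$, and $n-N-\Lambda_{i1}$ times at $1-i$. Hence the configuration has weight
\[
\prod_i z_{1-i}^{\,n-N}\cdot\prod_{i,j}\left(\frac{z_{j-i+1}}{z_{j-i}}\right)^{\Lambda_{ij}}={\rm const}\cdot\prod_{i,j}q^{c_{j-i}\Lambda_{ij}}.
\]
The walkers therefore realize \eqref{eq:measure} conditioned on $\Lambda_{11}\le n-N$; we write $\E_n$ for this expectation. There is a particle at $(t,\ell)$ exactly when some walker steps from $t+1$ to $t$ in round
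\begin{equation}\label{eq:round}
\tau=\ell-M+N-t^+ .
\end{equation}
For admissible $(t,\ell)$ we have $\tau\ge0$.

\paragraph{Step 2: the transfer matrix.}
Let $\mathcal H$ be the space of real functions on the $M+N$ nodes, and let $T$ be multiplication by $z$. The Newton polynomials
\[
e_r(z)=(z-z_{r+1})(z-z_{r+2})\cdots(z-z_N),\qquad -M<r\le N,
\]
form a basis of $\mathcal H$, with dual basis $e_r^*$, while $e_{-M}=0$ in $\mathcal H$. In this basis $T$ is bidiagonal:
\[
Te_r=z_re_r+e_{r-1}.
\]
Expanding $Te_{r_1}\wedge\dots\wedge Te_{r_M}$ lets each walker rest or step, with the right weight. Terms with a collision vanish. The other terms keep the walkers in order, so no signs occur. The total weight of all configurations is thus $\det(ET^nS)>0$, where $S:\R^M\to\mathcal H$ has columns $e_N,\dots,e_{N+1-M}$ and $E:\mathcal H\to\R^M$ has rows $e_0^*,\dots,e_{1-M}^*$.

\paragraph{Step 3: marking steps.}
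Fix distinct pairs $(t_m,\tau_m)$, $1\le m\le p$, with $0\le\tau_m<n$. Let $\chi_m$ indicate that some walker steps from $t_m+1$ to $t_m$ in round $\tau_m$. To give this step the weight $1+\gamma_m$, replace $T$ in round $\tau$ by the bidiagonal matrix $T_\tau=T+\sum_{m:\,\tau_m=\tau}\gamma_m\,e_{t_m}e^*_{t_m+1}$. By Step~2,
\begin{equation}\label{eq:ratio}
\E_n\prod_m(1+\gamma_m\chi_m)=\frac{\det(ET_{n-1}\cdots T_0S)}{\det(ET^nS)}.
\end{equation}
Let $\Phi$ have columns $\phi_m=T^{-\tau_m-1}e_{t_m}$, and let $\Psi$ have rows $\psi_m=e^*_{t_m+1}T^{\tau_m}$. Put $\gamma={\rm diag}(\gamma_m)$ and $W_{mm'}=\Id_{[\tau_m>\tau_{m'}]}\psi_m\phi_{m'}$, so that $\gamma W$ is nilpotent. We have $T^{-\tau-1}T_\tau T^\tau=1+\sum_{m:\,\tau_m=\tau}\gamma_m\phi_m\psi_m$. Multiplying out these factors for $\tau=n-1,\dots,0$ gives
\[
T^{-n}T_{n-1}\cdots T_0=1+\Phi\sum_{k\ge0}(\gamma W)^k\gamma\Psi=1+\Phi(1-\gamma W)^{-1}\gamma\Psi .
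\]
Set $\Pi_n=S(ET^nS)^{-1}ET^n$. Since $\det(1+XY)=\det(1+YX)$ and $\det(1-\gamma W)=1$, the ratio \eqref{eq:ratio} equals
\[
\det\big(1+(1-\gamma W)^{-1}\gamma\Psi\Pi_n\Phi\big)=\det\big(1+\gamma(\Psi\Pi_n\Phi-W)\big).
\]
Taking the coefficient of $\gamma_1\cdots\gamma_p$, we get
\begin{equation}\label{eq:det}
\E_n[\chi_1\cdots\chi_p]=\det\big[\psi_m\big(\Pi_n-\Id_{[\tau_m>\tau_{m'}]}\big)\phi_{m'}\big]_{m,m'=1}^p .
\end{equation}

\paragraph{Step 4: interpolation.}
The operator $\Pi_n$ projects onto ${\rm im}\,S$, the polynomials of degree $<M$, along
\[
\ker(ET^n)=\{z^{-n}h(z):\ h\text{ a polynomial of degree}<N\}.
\]
Let $h_j$ be the polynomial of degree $<N$ that is $1$ at $z_j$ and $0$ at the other small nodes. The functions $(z_j/z)^nh_j(z)$, $1\le j\le N$, are a basis of $\ker(ET^n)$. As $n\to\infty$ they converge to the indicator functions of the small nodes. So $\ker(ET^n)$ converges to the space of functions that vanish at the large nodes, and this space is a complement of ${\rm im}\,S$. Hence $\Pi_n\to\Pi$, where \emph{$\Pi$ is Lagrange interpolation at the large nodes}. Letting $n\to\infty$ in \eqref{eq:det} shows that the particles are determinantal, with $\Pi$ in place of $\Pi_n$.

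\paragraph{Step 5: the entries.}
Let $C_a$ surround the large nodes and $C_b$ the small ones, the two contours being exterior to each other and not surrounding $0$. Put $A(z)=\prod_{r\le0}(z-z_r)$. For $f$ holomorphic near the nodes,
\[
(\Pi f)(w)=\oint_{C_a}\frac{dz}{2\pi\ii}\,\frac{A(w)f(z)}{A(z)(w-z)}\quad(w\in C_b),\qquad
e^*_{t+1}f=\left(\oint_{C_a}+\oint_{C_b}\right)\frac{dw}{2\pi\ii}\,\frac{f(w)}{e_t(w)}.
\]
The first formula is Lagrange's. In the second, the right side depends only on the values of $f$ at the nodes. It is correct on the basis, because $e_r/e_t$ is a polynomial for $r\le t$, equals $1/(w-z_{t+1})$ for $r=t+1$, and is $O(w^{-2})$ for $r>t+1$.

Let the admissible pairs $(s,k)$ and $(t,\ell)$ correspond to rounds $\sigma$ and $\tau$ under \eqref{eq:round}. Take $\phi=z^{-\sigma-1}e_s$ and $\psi=e^*_{t+1}T^\tau$. Since $\Pi\phi=\phi$ at the large nodes,
\[
\psi\big(\Pi-\Id_{[\tau>\sigma]}\big)\phi
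=\oint_{C_a}\frac{dz}{2\pi\ii}\oint_{C_b}\frac{dw}{2\pi\ii}\,\frac{e_s(z)A(w)}{A(z)e_t(w)}\frac{w^\tau}{z^{\sigma+1}}\frac1{w-z}
+\left(\Id_{[\tau\le\sigma]}\oint_{C_a}-\Id_{[\tau>\sigma]}\oint_{C_b}\right)\frac{dz}{2\pi\ii}\,\frac{e_s(z)}{e_t(z)}z^{\tau-\sigma-1}.
\]
Now $e_s(z)/A(z)=\nu_s\,z^{N-s^+}F_d(s,z)$ for a constant $\nu_s\ne0$. The resulting factor $\nu_s/\nu_t$ cancels in determinants. Dropping it leaves the kernel
\begin{equation}\label{eq:closed}
\oint_{C_a}\frac{dz}{2\pi\ii}\oint_{C_b}\frac{dw}{2\pi\ii}\,\frac{F_d(s,z)}{F_d(t,w)}\frac{w^{\ell-M}}{z^{k-M+1}}\frac1{w-z}
+\left(\Id_{[\tau\le\sigma]}\oint_{C_a}-\Id_{[\tau>\sigma]}\oint_{C_b}\right)\frac{dz}{2\pi\ii}\,\frac{F_d(s,z)}{F_d(t,z)}z^{\ell-k-1}.
\end{equation}
This equals \eqref{eq:Kd}. Indeed, the double integrand is regular at $w=0$ because $\tau\ge0$, and it is $O(z^{-2})$ at infinity because $k\ge M-L_s\ge s^-$. So the two circles may be replaced by $C_b$ and $-C_a$. The single integrand is a constant times $z^{\tau-\sigma-1}e_s/e_t$. For $s\le t$ it has no pole at a node. For $s>t$ it is regular at $0$ if $\tau>\sigma$, and it is $O(z^{-2})$ at infinity if $\tau\le\sigma$; the circle may then be replaced by $C_b$ or by $-C_a$, respectively. \qed

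\section{Proofs of Theorems~\ref{thm:cont} and~\ref{thm:he}}\label{sec:cont}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
The weight \eqref{eq:measure} is the function $\exp(-\sum c_{j-i}u_{ij})$ evaluated at $u=\epsilon\Lambda$, and all $c_t$ are positive. Convergence of Riemann sums gives $(q^{\Lambda_{ij}})\to{\bf X}$ in law, with $x_{ij}=e^{-u_{ij}}$.

In \eqref{eq:closed}, put $z=e^{\epsilon\zeta}$ and $w=e^{\epsilon\omega}$, with $\zeta,\omega$ on the fixed closed contours $\Sigma_a,\Sigma_b$. Uniformly on these contours, $\epsilon^{M-N+s}F_d(s,e^{\epsilon\zeta})\to F_c(s,\zeta)$. Suppose $q^k\to x$ and $q^\ell\to y$, with $x\ne y$ or $s=t$. When $x\neq y$, the condition $\tau>\sigma$ becomes $x>y$; when $s=t$, the single integrals vanish. Therefore
\[
\epsilon^{s-t-1}K_d(s,k;t,\ell)\to\sqrt{xy}\,K_c(s,x;t,y),
\]
and the left side stays bounded while $q^k,q^\ell$ stay in a compact subset of $(0,1)$. The factor $\epsilon^{s-t}$ cancels in determinants. Sum the formula of Theorem~\ref{thm:disc} against a continuous compactly supported test function of $q^{k_1},\dots,q^{k_p}$, and let $\epsilon\to0$. Each $\epsilon\sum_k$ becomes $\int dx/x$, and the factors $1/x$ cancel the square roots. So the correlation functions of ${\bf X}$ are the determinants of $K_c$.
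\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:he}]
The term $V$ does not depend on $M,N$ and is invariant under the rescaling, so only $D_c$ needs attention. By \eqref{eq:rho} and the residue theorem,
\begin{equation}\label{eq:series}
D_*(s,x;t,y)=\frac1{\sqrt{xy}}\sum_{i,j\ge1}P_{ij}\,f^*_i\,g^*_j\,x^{a_i}y^{b_j},\qquad
P_{ij}=\frac{\rho_s(a_i)\,(1/\rho_t)(-b_j)}{a_i+b_j},
\end{equation}
where $f_i^*$ is the residue of $-F_*(0,\cdot)$ at $a_i$, and $g_j^*$ is the residue of $1/F_*(0,\cdot)$ at $-b_j$. For $*=he$ the residue theorem applies because, by the reflection formula, the integrand decays faster than any exponential along the half-strips, away from its poles. The numbers $P_{ij}$ do not depend on $M,N$ and grow at most polynomially in $i,j$.

With $d_i=(a_i+b_1)/\theta$, the residues are
\[
f_i^c=\frac{(-1)^{i-1}\theta^N\,d_i(d_i+1)\cdots(d_i+N-1)}{\eta^{M-1}(i-1)!\,(M-i)!},\qquad
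f_i^{he}=\frac{(-1)^{i-1}\eta}{(i-1)!\,\Gamma(d_i)},
\]
and $f_i^c=0$ for $i>M$. Put $\kappa=\dfrac{\theta^N(N-1)!\,N^{b_1/\theta}}{\eta^M(M-1)!\,M^{a_1/\eta}}$. Then, for every $i\ge1$,
\begin{equation}\label{eq:euler}
\frac{f_i^c}{\kappa R^{a_i}}=\frac{(-1)^{i-1}\eta}{(i-1)!}\cdot
\left[\prod_{k=1}^{i-1}\Big(1-\frac kM\Big)\right]\cdot
\left[\frac{d_i}{N^{d_i}}\prod_{k=1}^{N-1}\Big(1+\frac{d_i}k\Big)\right].
\end{equation}
The first bracket lies in $[0,1]$ and tends to $1$. The second tends to $1/\Gamma(d_i)$ by Euler's product formula. It is at most $d_ie^{d_i}$, since $1+d/k\le e^{d/k}$ and $\sum_{k<N}1/k\le1+\log N$. As $d_i$ is linear in $i$, there is a constant $C$, independent of $i,M,N$, such that
\begin{equation}\label{eq:bound}
\frac{f_i^c}{\kappa R^{a_i}}\to f_i^{he}\qquad\text{and}\qquad\left|\frac{f_i^c}{\kappa R^{a_i}}\right|\le\frac{C^i}{(i-1)!}.
\end{equation}
Exchanging $(a,\eta,M)$ with $(b,\theta,N)$ turns $f$ into $g$ and $\kappa$ into $1/\kappa$, and it fixes $R$. So $\kappa g_j^c/R^{b_j}\to g_j^{he}$, with a bound of the same form.

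The rescaling multiplies the $(i,j)$ term of \eqref{eq:series} by $R^{-a_i-b_j}$, and $\kappa$ cancels. By dominated convergence for series,
\begin{equation}\label{eq:uniform}
\frac1R\,D_c\left(s,\frac xR;t,\frac yR\right)=D_{he}(s,x;t,y)+o(1)\,x^{a_1-\frac12}y^{b_1-\frac12}
\end{equation}
uniformly for $x,y\in(0,r]$. On that range both kernels are bounded by $C_r\,x^{a_1-1/2}y^{b_1-1/2}$. This proves \eqref{eq:helimit}.

For $s=t$ we have $V=0$. Once $R>r$, inclusion--exclusion and Theorem~\ref{thm:cont} give
\[
\P\big(R\,x_1^{(t)}>r\big)=\sum_{p\ge0}\frac{(-1)^p}{p!}\int_{(0,r)^p}\det\left[\frac1R\,D_c\Big(t,\frac{x_m}R;t,\frac{x_{m'}}R\Big)\right]_{m,m'=1}^p dx_1\cdots dx_p .
\]
By Hadamard's inequality the determinant is at most $C_r^p\,p^{p/2}\prod_m x_m^{a_1+b_1-1}$ in absolute value. Since $a_1+b_1>0$, dominated convergence yields \eqref{eq:gap}.
\end{proof}

\section{Proofs of Proposition~\ref{prop:slice} and Theorem~\ref{thm:lpp}}\label{sec:further}

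\begin{proof}[Proof of Proposition~\ref{prop:slice}]
Transposing $\Lambda$ if necessary, assume $L=M'\le N'$. The slice has exactly $L$ points, so its law is the $L\times L$ determinant of $K_d(t,\cdot;t,\cdot)$. Taking the residues in $z$ in \eqref{eq:closed} gives
\[
K_d(t,k;t,\ell)=\sum_{i=t^-+1}^Mq^{a_ik}H_i(\ell),\qquad
H_i(\ell)=\oint_{C_b}\frac{dw}{2\pi\ii}\,\frac{w^{\ell-M+N'}p_i(w)}{\prod_{j=t^++1}^N(w-q^{b_j})},
\]
where the $p_i$ are polynomials of degree $L-1$. The sum has $L$ terms, so the determinant factors as $\det[q^{a_il_m}]\det[H_i(l_m)]$.

By residues, $H_i(\ell)$ is $q^{b_{t^++1}\ell}$ times a polynomial in $\tQ^\ell$ of degree $<N'$. It vanishes for $M-N'\le\ell<M-L$, where the integrand is regular at $0$ and is $O(w^{-2})$ at infinity. So this polynomial is $(\tQ^{\ell-M+L+1};\tQ)_{N'-L}$ times a polynomial of degree $<L$. After removing common factors, both determinants are constant multiples of Vandermonde determinants. This proves the discrete formula. The continuous one follows by Riemann sums as $\epsilon\to0$.
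\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lpp}]
We use a classical consequence of the Robinson--Schensted--Knuth correspondence \cite{knu70, joh06, fr05}. For independent ${\rm Geom}(x_iy_j)$ weights on an $M\times N$ rectangle, the last passage time from $(1,1)$ to $(M,N)$ has the law of $\lambda_1$ under the measure proportional to $s_\lambda(x_1,\dots,x_M)s_\lambda(y_1,\dots,y_N)$, where $s_\lambda$ is the Schur polynomial.

For $x_i=q^{a_i}$ and $y_j=q^{b_j}$, this measure is the law of the main diagonal of $\Lambda$: summing \eqref{eq:measure} over the entries on either side of that diagonal is the combinatorial definition of the two Schur polynomials. So the last passage time has the law of $\Lambda_{11}$. Since $s_\lambda$ is symmetric, we may reverse the order of the $x_i$, and the same holds for the other pair of corners.

(i) If $\xi\sim{\rm Geom}(q^\beta)$, then $q^\xi\to{\rm Pow}(\beta)$ in law as $\epsilon\to0$. Hence both versions of $L$ have the law of $x_1^{(0)}$, and \eqref{eq:gap} applies.

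(ii) Almost surely only finitely many weights are non-zero, so the equality of the two laws passes from squares to the quadrant. Take $M=N=\lceil\epsilon^{-2}\rceil$. The probability of a non-zero weight outside the $M\times N$ square is $O(\epsilon^{-2}(Q^M+\tQ^N))=o(1)$. We may therefore replace $L$ by $\Lambda_{11}$. Taking residues in \eqref{eq:closed},
\[
K_d(0,k;0,\ell)=\sum_{i=1}^M\sum_{j=1}^N\frac{f_i^d\,g_j^d\,q^{a_i(k-M+1)}q^{b_j(\ell-M+1)}}{1-q^{a_i+b_j}},\qquad
f_i^d=\frac{(\tQ^{d_i};\tQ)_N}{(Q;Q)_{M-i}\prod_{m=1}^{i-1}(1-Q^{-m})},
\]
and $g_j^d$ is obtained by exchanging $(a,\eta,M)$ with $(b,\theta,N)$. Now put
\[
R=(\epsilon\eta)^{-1/\eta}(\epsilon\theta)^{-1/\theta},\qquad
\kappa=\frac{(\tQ;\tQ)_\infty(\epsilon\theta)^{1-b_1/\theta}}{(Q;Q)_\infty(\epsilon\eta)^{1-a_1/\eta}},\qquad
\Gamma_{\tQ}(d)=(1-\tQ)^{1-d}\frac{(\tQ;\tQ)_\infty}{(\tQ^d;\tQ)_\infty}.
\]
The analogue of \eqref{eq:euler} is
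\[
\frac{f_i^d}{\epsilon\kappa R^{a_i}}=(-1)^{i-1}\eta\,\prod_{m=1}^{i-1}\frac{\epsilon\eta}{Q^{-m}-1}\cdot
\frac{(Q^{M-i+1};Q)_\infty}{(\tQ^{d_i+N};\tQ)_\infty}\cdot
\left(\frac{\epsilon\theta}{1-\tQ}\right)^{d_i-1}\frac1{\Gamma_{\tQ}(d_i)} .
\]
For $d>0$ we have $\Gamma_{\tQ}(d)\to\Gamma(d)$ as $\tQ\to1$ \cite[Sec.~10.3]{aar99}, so the right side tends to $f_i^{he}$. It is also bounded by $C^i/(i-1)!$ for small $\epsilon$ and all $i\le M$. To see this, use $Q^{-m}-1\ge\epsilon\eta m$, $(\tQ^{d_i+N};\tQ)_\infty\ge1-\tQ^N/(1-\tQ)\to1$, and $\Gamma_{\tQ}\ge\frac12$. The last inequality holds because $\Gamma_{\tQ}$ is log-convex and equals $1$ at $1$ and $2$. Thus it is at least $1$ outside $(1,2)$, while $\Gamma_{\tQ}(d)\ge\Gamma_{\tQ}(d+1)/2$ on $(1,2)$.

The same statements hold for $\kappa g_j^d/(\epsilon R^{b_j})$, and $\epsilon/(1-q^{a_i+b_j})\to1/(a_i+b_j)$ boundedly in $i,j$. Put $x=Rq^{k-M+1}$ and $y=Rq^{\ell-M+1}$. As in \eqref{eq:uniform},
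\[
\epsilon^{-1}K_d(0,k;0,\ell)=\sqrt{xy}\,K_{he}(0,x;0,y)+o(1)\,x^{a_1}y^{b_1}
\]
uniformly for $x,y\le e^{-u}$. The event $\epsilon\Lambda_{11}-\log R<u$ says that slice $0$ has no particle with $x\le e^{-u}$. In its inclusion--exclusion expansion, each term is, up to $o(1)$, a Riemann sum of mesh $\epsilon$ in $\log x$ for the corresponding term of $G(e^{-u})$. Hadamard's inequality dominates the series as before.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The kernel comes from interpolation at $M$ of the $M+N$ eigenvalues of a bidiagonal matrix, and its hard-edge limit comes from Euler's product. Section~\ref{sec:disc} uses only that the nodes are distinct and positive, with the large ones above $1$ and the small ones below $1$. It therefore proves the Okounkov--Reshetikhin formula for every Schur process with $M$ ascending and then $N$ descending one-variable steps, with parameters in $(0,1)$; coinciding parameters follow by continuity. For the hard edge, the arithmetic progressions $a_i$ and $b_j$ matter only in identifying the products in \eqref{eq:euler}.

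\end{document}
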